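\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sm}{\setminus}
\newcommand{\co}{^\complement}

\begin{document}
\title{Decomposing infinite matroids along their 2-separations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Aigner-Horev, Diestel and Postle showed that a connected matroid, finite or
infinite, decomposes canonically into a tree of 3-connected matroids, circuits
and cocircuits. We give a short proof of their theorem, including uniqueness and
invariance under duality. It rests on a description of 2-separations by the
intersections of circuits with cocircuits.
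\end{abstract}

\section{Introduction}\label{sec:intro}

Cunningham and Edmonds~\cite{CE}, and Seymour~\cite{Seymour}, showed how to cut
a finite connected matroid along its 2-separations into a tree of 3-connected
matroids, circuits and cocircuits. For graphs such a decomposition is due to
Tutte~\cite{TutteGraphs}, and for infinite graphs to Richter~\cite{Richter}.
Aigner-Horev, Diestel and Postle~\cite{ADP} obtained it for all infinite
matroids in the sense of~\cite{Axioms}.

The proof in~\cite{ADP} is long. It develops a calculus of 2-separations that
covers corners, symmetric differences, limits of chains, and the switching of
circuits across infinitely many separations at once. It then verifies the
circuit axioms for the matroids at the nodes of the tree, and it runs three
transfinite recursions. Bowler, Carmesin and Postle~\cite{BCP} later gave a short
argument identifying the matroids at the nodes as minors. We know of no other
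proof of the theorem as a whole.

The proof given here needs none of that calculus, no verification of axioms, no
transfinite recursion, and not even the submodularity of the connectivity
function. Their place is taken by one observation. If a circuit and a cocircuit
each meet both sides of a 2-separation, then so does their intersection; and in
a connected matroid this property characterizes the 2-separations. We assume
only elementary facts about bases, circuits and minors, listed in
Section~\ref{sec:meet}, and no result of~\cite{ADP} or~\cite{CE}. The ideas we
have borrowed are identified in Section~\ref{sec:outline}.

\subsection{Connectivity}

Let $M$ be a matroid with ground set $E$ and dual $M^*$. For $X\subseteq E$ put
$X\co=E\sm X$. We call $M$ \emph{connected} if any two distinct elements belong
to a common circuit. We say that $M$ \emph{is a circuit}, or \emph{is a
cocircuit}, if $E$ is one.

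If $I$ and $J$ are bases of $M|X$ and $M|X\co$, then $I\cup J$ contains a basis
$B$ of~$M$. The number
\[
 \kappa(X)=|(I\cup J)\sm B|\in\{0,1,\dots,\infty\}
\]
is the same for all choices of $I$, $J$ and $B$ \cite[Lemma~14]{BW}. The pair
$(X,X\co)$ is a \emph{$k$-separation} if $\kappa(X)=k-1$ and $|X|,|X\co|\ge k$.
A matroid with neither 1-separations nor 2-separations is \emph{3-connected}.

\subsection{Tree-decompositions and torsos}

Our definitions are those of~\cite{ADP}. Let $T$ be a tree, and let
$R=(R_v)_{v\in T}$ be a family of disjoint, possibly empty, sets with union~$E$.
For an edge $e=vw$ let $S(e,w)$ be the union of the sets $R_u$ with $u$ in the
component of $T-e$ that contains~$w$. If $(S(e,v),S(e,w))$ is a 2-separation for
every edge $e=vw$, then $(T,R)$ is a \emph{tree-decomposition of uniform
adhesion~2}.

Its \emph{torso} $M_v$ at a node $v$ has as elements those of $R_v$ and the
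edges of $T$ at~$v$. Each circuit $C$ of $M$ that lies in none of the sets
$S(vw,w)$ contributes the circuit
\[
 (C\cap R_v)\cup\{\,vw\in E(T) : C\cap S(vw,w)\ne\emptyset\,\}
\]
to $M_v$, and $M_v$ has no other circuits. That this defines a matroid is part
of what has to be proved. The decomposition is \emph{irredundant} if each torso
has at least three elements, and the torsos at adjacent nodes are never both
circuits or both cocircuits.

\subsection{The results}

\begin{theorem}[Aigner-Horev, Diestel and Postle~\cite{ADP}]\label{main}
Let $M$ be a finite or infinite connected matroid with at least three elements.
\begin{enumerate}
\item[\rm(i)] There is an irredundant tree-decomposition of $M$ of uniform
adhesion~2 in which each torso is 3-connected, a circuit or a cocircuit.
\item[\rm(ii)] If $(T,R)$ and $(T',R')$ are both as in {\rm(i)}, then some
isomorphism $v\mapsto v'$ from $T$ to $T'$ satisfies $R_v=R'_{v'}$ for every
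node~$v$.
\end{enumerate}
\end{theorem}

Two known supplements come out of the proof at no extra cost. The statement
about duals is from~\cite{ADP}, and the one about minors was proved
in~\cite{BCP}.

\begin{theorem}\label{dual}
Let $M$ be as above, and let $(T,R)$ be any tree-decomposition of $M$ of uniform
adhesion~2. Then every torso is a connected matroid isomorphic to a minor
of~$M$. Moreover, $(T,R)$ is a tree-decomposition of $M^*$ of uniform
adhesion~2, with torsos $(M^*)_v=(M_v)^*$.
\end{theorem}

\noindent
Thus Theorem~\ref{main} assigns the same decomposition to $M$ and to~$M^*$.

\section{Terminology, and plan of the proof}\label{sec:outline}

From now on $M$ is connected and $|E|\ge2$. In particular, $M$ has no loops.

\subsection{Splits}

Call $X\subseteq E$ a \emph{split} if $\kappa(X)=1$. The complement of a split
is a split. A set \emph{straddles} $X$ if it meets both $X$ and~$X\co$. Our main
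tool, proved in Section~\ref{sec:meet}, is the following.

\begin{lemma}[Meeting lemma]\label{meet}
A non-empty set $X\subsetneq E$ is a split if and only if
$C\cap D\cap X\ne\emptyset$ for every circuit $C$ and every cocircuit $D$ that
both straddle~$X$.
\end{lemma}

Two sets $X,Y\subseteq E$ \emph{cross} if $X\cap Y$, $X\sm Y$, $Y\sm X$ and
$(X\cup Y)\co$ are all non-empty. A split $X$ is \emph{good} if no split
crosses it; if $(X,X\co)$ is a 2-separation, we then call this good too. A
connected matroid without good 2-separations is \emph{primitive}.

As in~\cite{CE} and~\cite{ADP}, the edges of the decomposition tree will be the
good 2-separations. To obtain a tree from them we need the next statement, a
form of \cite[Proposition~2.1]{ADP}. We prove it in Section~\ref{sec:chains}.

\begin{proposition}\label{finite}
For any $x,y\in E$, only finitely many good splits contain $x$ but not~$y$.
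\end{proposition}

\subsection{The torsos}

In Section~\ref{sec:local} we show that torsos are matroids by exhibiting them
as minors. The method, which is to keep one element of each set $S(vw,w)$ and to
play circuits off against cocircuits, is that of Bowler, Carmesin and
Postle~\cite[Section~2.4]{BCP}; see also~\cite{BC}. At the point where their
argument uses that the torso is a matroid, we use the meeting lemma. This lemma
then also tells us the splits of a torso.

In Section~\ref{sec:structure} we decide which splits are good by looking at the
components of their two sides. The same argument identifies the primitive
matroids.

\begin{lemma}\label{hinge}
A split $X$ fails to be good if and only if $M|X$ and $M|X\co$ are both
disconnected or $M^*|X$ and $M^*|X\co$ are both disconnected.
\end{lemma}

\begin{lemma}\label{primitive}
The matroid $M$ is primitive if and only if it is 3-connected, a circuit or a
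cocircuit.
\end{lemma}

Lemma~\ref{primitive} is due to Cunningham and Edmonds for finite matroids, and
its forward implication is \cite[Lemma~2.3]{ADP}. Lemma~\ref{hinge} is a matroid
analogue of the description of the separations in Tutte's decomposition of
graphs~\cite{TutteGraphs}; see~\cite{CK} for a modern account of that
decomposition. Our use of components in $M$ and $M^*$ is modelled on the use of
components of a graph and of its complement in Gallai's modular
decomposition~\cite{Gallai}. So is the rooted tree with which we complete the
proof in Section~\ref{sec:tree}.

\section{Circuits and cocircuits across 2-separations}\label{sec:meet}

We use without comment the basic properties of bases, spanning sets, fundamental
circuits and cocircuits, duals and minors from~\cite{Axioms}. We also need the
following four standard facts, valid in every matroid.

\begin{enumerate}
\item[(M1)] No circuit meets a cocircuit in exactly one element. A non-empty set
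that meets no cocircuit in exactly one element contains a circuit
\cite[Lemma~5]{BW}.
\item[(M2)] For every circuit $C'$ of a minor $M/P\sm Q$ there is a circuit $C$
of $M$ with $C'\subseteq C\subseteq C'\cup P$ \cite[Lemma~6]{BW}. Dually, for
every cocircuit $D'$ of this minor there is a cocircuit $D$ of $M$ with
$D'\subseteq D\subseteq D'\cup Q$.
\item[(M3)] For distinct elements $a,b$ of a circuit $C$ there is a cocircuit
$D$ with $C\cap D=\{a,b\}$. (Extend $C-b$ to a basis, take the fundamental
cocircuit of~$a$, and apply~(M1).)
\item[(M4)] Being equal or lying in a common circuit is an equivalence relation
\cite[Lemma~7]{BW}. Its classes are called \emph{components}.
\end{enumerate}

By (M3), the dual of our connected matroid $M$ is connected. Note also that
\begin{equation}\label{eq:positive}
 \kappa(X)\ge1\quad\text{whenever }\emptyset\ne X\subsetneq E.
\end{equation}
Indeed, some circuit $C$ straddles $X$, and the sets $C\cap X$ and $C\sm X$
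extend to bases of $M|X$ and $M|X\co$ whose union is dependent.

\begin{proof}[Proof of Lemma~\ref{meet}]
By~\eqref{eq:positive} we have to show that $\kappa(X)\ge2$ if and only if $X$
is straddled by a circuit $C$ and a cocircuit $D$ with
$C\cap D\cap X=\emptyset$.

Given such $C$ and $D$, pick $c\in C\cap X$ and $d\in D\cap X$. Extend $C\cap X$
to a basis $I$ of $M|(X\sm D)$, and $C\sm X$ to a basis $J$ of $M|X\co$. As
$D\cap X$ is a proper subset of a cocircuit, its complement spans~$M$. Hence
$I\cup J$ spans~$M$. Since $C\subseteq I\cup J$, even $(I\cup J)-c$ spans $M$,
and so contains a basis $B$ of~$M$. The set $I+d$ is independent, because a
circuit in it would meet $D$ exactly in~$d$. Extend it to a basis $I'$ of $M|X$.
Then $c$ and $d$ are distinct elements of $(I'\cup J)\sm B$, so $\kappa(X)\ge2$.

Conversely, let $\kappa(X)\ge2$. Take bases $I$ of $M|X$ and $J$ of $M|X\co$,
and extend $J$ to a basis $B\subseteq I\cup J$ of~$M$. There are distinct
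$c,d\in I\sm B$. The fundamental circuit $C\subseteq B+c$ lies in $(I-d)\cup J$,
and it straddles $X$ because $I$ and $J$ are independent. Now extend $I$ to a
basis of $M$, and let $D$ be the fundamental cocircuit of $d$ for that basis.
Then $D\cap I=\{d\}$, so $C\cap D\cap X=\emptyset$. Being a cocircuit, $D$ meets
$B\subseteq(I-d)\cup J$. Hence it meets $J$, and straddles~$X$.
\end{proof}

We record three consequences. Singletons are splits. The matroids $M$ and $M^*$
have the same splits, and hence the same good splits. Finally, applying the
lemma to both $X$ and $X\co$ gives:
\begin{equation}\label{eq:meet}
 \text{\em If a circuit $C$ and a cocircuit $D$ straddle a split $X$, so does
 $C\cap D$.}
\end{equation}

\section{Localizations as minors}\label{sec:local}

Let $\cP$ be a partition of $E$ into splits, which we call its \emph{classes}.
For $S\subseteq E$ let $\pi(S)$ be the set of classes that meet~$S$. Call $S$
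\emph{wide} if $|\pi(S)|\ge2$. A wide set straddles every class that it meets.
By~\eqref{eq:meet}, every wide circuit $C$ and wide cocircuit $D$ therefore
satisfy
\begin{equation}\label{eq:pi}
 \pi(C)\cap\pi(D)=\pi(C\cap D)\qquad\text{and}\qquad|\pi(C)\cap\pi(D)|\ne1.
\end{equation}
The matroids in the next lemma are called \emph{localizations} in~\cite{ADP}.

\begin{lemma}\label{local}
There is a connected matroid $M_\cP$ on $\cP$ with the following properties.
\begin{enumerate}
\item[\rm(i)] Its circuits are the sets $\pi(C)$ for the wide circuits $C$
of~$M$, and its cocircuits are the sets $\pi(D)$ for the wide cocircuits $D$
of~$M$.
\item[\rm(ii)] Choose any element $e_X$ from each class~$X$. Then $X\mapsto e_X$
is an isomorphism from $M_\cP$ to a minor of~$M$, and every circuit of $M_\cP$
equals $\pi(C)$ for a circuit $C$ of $M$ that contains $e_X$ for all
$X\in\pi(C)$.
\item[\rm(iii)] A set $\cZ\subseteq\cP$ is a split of $M_\cP$ if and only if
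$\bigcup\cZ$ is a split of~$M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the elements $e_X$ be given. By connectedness and (M3), for each class $X$
there are a circuit $C_X$ and a cocircuit $D_X$ whose intersection consists of
$e_X$ and one element outside~$X$. Let $P$ be the union of the sets
$(C_X\cap X)-e_X$, and let $Q$ consist of all elements outside $P$ other than
the~$e_X$. Then $Q$ contains the sets $(D_X\cap X)-e_X$. Put $N=M/P\sm Q$, and
identify each of its elements $e_X$ with the class~$X$.

Let $C'$ be a circuit of~$N$. By (M2), $M$ has a circuit $C$ with
$C'\subseteq C\subseteq C'\cup P$. Since $C$ avoids $Q$, we have
$C\cap D_X\cap X\subseteq\{e_X\}$ for all classes~$X$. If $C$ lay in a
class~$X$, then $C'=\{e_X\}=C\cap D_X$, contrary to~(M1). So $C$ is wide. For
each $X\in\pi(C)$, the meeting lemma applied to $C$ and $D_X$ now yields
$e_X\in C$. Hence $C'=\pi(C)$. The dual argument, with $C_X$ in place of $D_X$
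and with $P$ and $Q$ interchanged, shows that every cocircuit of $N$ is $\pi(D)$
for a wide cocircuit~$D$.

Conversely, let $C$ be any wide circuit of~$M$. By~\eqref{eq:pi}, no cocircuit
of $N$ meets $\pi(C)$ in exactly one element. So $\pi(C)$ contains a circuit
of~$N$, say $\pi(C_0)$ with $C_0$ a wide circuit of~$M$. Pick $X\in\pi(C_0)$,
and suppose there is a class $Y\in\pi(C)\sm\pi(C_0)$. By~(M3), some cocircuit
$D$ meets $C$ in just two elements, one in $X$ and one in~$Y$. Then $D$ is wide,
and $\pi(C)\cap\pi(D)=\{X,Y\}$ by~\eqref{eq:pi}. Thus
$\pi(C_0)\cap\pi(D)=\{X\}$, which~\eqref{eq:pi} forbids. So $\pi(C)=\pi(C_0)$ is
a circuit of~$N$. Dually, $\pi(D)$ is a cocircuit of $N$ for every wide
cocircuit~$D$.

Thus $M_\cP:=N$ satisfies~(i). In particular, it is connected and does not depend
on the choice of the~$e_X$, so we have proved (ii) as well.

For (iii), note that a circuit or cocircuit of $M$ straddles $\bigcup\cZ$ if and
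only if it is wide and its image under $\pi$ straddles~$\cZ$. For such a circuit
$C$ and cocircuit~$D$, by~\eqref{eq:pi}, the set $C\cap D$ meets $\bigcup\cZ$ if
and only if $\pi(C)\cap\pi(D)$ meets~$\cZ$. Now apply the meeting lemma in $M$
and in~$M_\cP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dual}]
For a node $v$, let $\cP_v$ be the partition of $E$ into the sets $S(vw,w)$ and
the singletons $\{x\}$ with $x\in R_v$. All its classes are splits. Identify the
edge $vw$ with $S(vw,w)$, and $x\in R_v$ with~$\{x\}$. As $M$ has no loops, the
circuits used to define $M_v$ are exactly the wide ones, so $M_v=M_{\cP_v}$.
Since $M$ and $M^*$ have the same splits, all the assertions follow from
Lemma~\ref{local}\,(i) and~(ii).
\end{proof}

We keep the notation $\cP_v$, and regard $M_v$ as a matroid on~$\cP_v$.

\section{Chains of good 2-separations}\label{sec:chains}

In this section we prove Proposition~\ref{finite}. The point is that no circuit
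or cocircuit can jump over two consecutive steps of a chain of good splits.

\begin{lemma}\label{jump}
Let $S_1\supsetneq S_2\supsetneq S_3$ be splits, with $S_2$ good. Then every
circuit or cocircuit that meets both $S_1\co$ and $S_3$ also meets $S_1\sm S_3$.
\end{lemma}

\begin{proof}
By duality it suffices to treat circuits. Put $Z=S_1\co\cup S_3$, and suppose
that a circuit $C_0\subseteq Z$ meets, and hence straddles, each of the disjoint
splits $S_1\co$ and~$S_3$. We show that $Z$ is a split. This is a contradiction,
because $Z$ crosses~$S_2$.

Let a circuit $C$ and a cocircuit $D$ straddle~$Z$. Then $D$ straddles one of
$S_1\co$ and~$S_3$. By~\eqref{eq:meet} so does $C_0\cap D$, which lies in $Z$
and therefore meets both of them. Hence $D$ straddles both $S_1\co$ and~$S_3$.
The circuit $C$ straddles at least one of these splits, and so meets $D$ inside
it. Thus $C\cap D\cap Z\ne\emptyset$, and $Z$ is a split by the meeting lemma.
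\end{proof}

\begin{proof}[Proof of Proposition~\ref{finite}]
The good splits that contain $x$ but not $y$ form a chain, since no two of them
cross. If this chain is infinite, it contains a strictly monotone infinite
sequence. Taking complements if necessary, we find good splits
$S_1\supsetneq S_2\supsetneq\cdots$ whose intersection $X$ is non-empty.

The sets $L_i=S_{2i-1}\sm S_{2i+1}$ are disjoint subsets of~$X\co$. Let $P$ be
the union of the $L_i$ with $i$ even, and let $Q=X\co\sm P$. A circuit or
cocircuit that straddles $X$ meets every $S_j$, and it meets $S_j\co$ for all
large~$j$. By Lemma~\ref{jump} it meets $L_i$ for all large~$i$, and hence it
meets both $P$ and~$Q$.

Consider the minor $N=M/P\sm Q$ on~$X$. By~(M2), any circuit $C'$ of $N$ extends
to a circuit of $M$ within $C'\cup P$. This avoids $Q$, so it does not straddle
$X$, and therefore equals~$C'$. Thus every circuit of $N$ is a circuit of~$M$.
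Dually, every cocircuit of $N$ is a cocircuit of~$M$.

Since $M$ is connected, it has a circuit $C$ that straddles~$X$. By (M1) in~$M$,
no cocircuit of $N$ meets $C\cap X$ in exactly one element. By (M1) in~$N$, the
set $C\cap X$ contains a circuit of~$N$. This is a circuit of $M$ properly
contained in~$C$, a contradiction.
\end{proof}

\section{The structure of primitive matroids}\label{sec:structure}

In this section we prove Lemmas~\ref{hinge} and~\ref{primitive}. For finite $M$
and $X=E-e$, part~(i) of the next lemma is Tutte's theorem that $M\sm e$ or
$M/e$ is connected~\cite{TutteMatroids}.

\begin{lemma}\label{sides}
Let $X$ be a split.
\begin{enumerate}
\item[\rm(i)] At least one of $M|X$ and $M^*|X$ is connected.
\item[\rm(ii)] If $M|X$ and $M^*|X\co$ are connected, then $X$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $M|X$ is disconnected, and let $a,b$ be any elements of
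different components. Choose a circuit $C$ and a cocircuit $D$ of $M$ with
$C\cap D=\{a,b\}$. Then $C$ straddles $X$ but $C\cap D$ does not, so
$D\subseteq X$ by~\eqref{eq:meet}. Hence every such pair $a,b$ lies in one
component of $M^*|X$, which is therefore connected.

(ii) A split crossing $X$ would be straddled by a circuit inside $X$ and by a
cocircuit inside~$X\co$. These are disjoint, contrary to~\eqref{eq:meet}.
\end{proof}

The \emph{pieces} of a split $X$ are the components of $M|X$ and those of
$M|X\co$. They partition~$E$, and every circuit that does not straddle $X$ lies
in a single piece.

\begin{lemma}\label{pieces}
Let $X$ be a split, and let $Z$ be a union of pieces of $X$ with
$\emptyset\ne Z\ne E$. Then $Z$ is a split, and every circuit that straddles $X$
also straddles~$Z$.
\end{lemma}

\begin{proof}
Let $C$ be any circuit straddling~$X$; there is at least one. Extend $C\cap X$
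and $C\sm X$ to bases of $M|X$ and $M|X\co$, and let $U$ be their union. Since
$\kappa(X)=1$, the set $U$ consists of a basis of $M$ and one further element.
So $C$ is the only circuit in~$U$.

Every piece $K$ is spanned by $U\cap K$. Hence $U$ contains bases $I$ of $M|Z$
and $J$ of $M|Z\co$. By~\eqref{eq:positive} the set $I\cup J$ is dependent, so
it contains~$C$. As $I$ and $J$ are independent, $C$ straddles~$Z$. For any
$c\in C$ the set $(I\cup J)-c$ is independent and spans~$M$, so $\kappa(Z)=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{hinge}]
Suppose that $X$ is not good; then neither is~$X\co$. By Lemma~\ref{sides}\,(i)
and duality we may assume that $M^*|X$ is connected. We apply Lemma~\ref{sides}
three more times: $M|X\co$ is disconnected by~(ii), so $M^*|X\co$ is connected
by~(i), so $M|X$ is disconnected by~(ii).

For the converse we may assume, by duality, that $M|X$ and $M|X\co$ are
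disconnected. The union of one component of each crosses~$X$, and it is a split
by Lemma~\ref{pieces}.
\end{proof}

\begin{lemma}\label{circuit}
If $M$ is primitive and $M|X$ is disconnected for some split~$X$, then $M$ is a
circuit.
\end{lemma}

\begin{proof}
The split $X$ has at least three pieces. Let $K$ be any of them. By
Lemma~\ref{pieces}, $K$ is a split and meets every circuit that straddles~$X$.
So each circuit in $K\co$ lies in a single piece, and $M|K\co$ is disconnected.
By Lemma~\ref{sides}\,(i), $M^*|K\co$ is connected. As $M|K$ is connected too,
$K$ is good by Lemma~\ref{sides}\,(ii). But $M$ is primitive and $|K\co|\ge2$,
so $|K|=1$.

Thus all pieces are singletons. A circuit that straddles $X$ meets all of them,
and hence equals~$E$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{primitive}]
If $M$ is primitive but not 3-connected, then by~\eqref{eq:positive} it has a
2-separation $(X,X\co)$, and this is not good. By Lemma~\ref{hinge}, $M|X$ or
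$M^*|X$ is disconnected. By Lemma~\ref{circuit}, $M$ or $M^*$ is a circuit.

Conversely, a 3-connected matroid is trivially primitive. In a circuit or a
cocircuit every non-empty proper subset is a split. So if $(X,X\co)$ is a
2-separation, then $X$ is crossed by the split $\{a,b\}$ for any $a\in X$ and
$b\in X\co$.
\end{proof}

\section{The decomposition tree}\label{sec:tree}

Assume now that $|E|\ge3$. Call a tree-decomposition of uniform adhesion~2
\emph{admissible} if all its torsos are primitive and have at least three
elements. By Lemma~\ref{primitive}, Theorem~\ref{main} says that $M$ has, up to
isomorphism, exactly one irredundant admissible tree-decomposition. We first
translate irredundancy into a statement about splits.

\begin{lemma}\label{irredundant}
An admissible tree-decomposition is irredundant if and only if all its splits
$S(e,v)$ are good.
\end{lemma}

\begin{proof}
Let $e=vw$ be an edge and $X=S(e,v)$. Then $X\co$ is the class of $\cP_v$ that
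corresponds to~$e$, and $X$ is the union of the other classes, of which there
are at least two. We claim that
\begin{equation}\label{eq:circuit}
 \text{\em $M|X$ is disconnected if and only if $M_v$ is a circuit.}
\end{equation}
If $M_v$ is a circuit, then every wide circuit of $M$ meets~$X\co$. So each
circuit in $X$ lies in one class, and $M|X$ is disconnected. If $M_v$ is not a
circuit, then $M_v\sm e$ is connected, by Lemma~\ref{circuit} applied to the
complement of $\{e\}$ in~$M_v$. By Lemma~\ref{local}\,(ii), any two elements of
$X$ from different classes then lie in a common circuit inside~$X$. So $M|X$ is
connected, which proves~\eqref{eq:circuit}.

In the same way, $M|X\co$ is disconnected if and only if $M_w$ is a circuit. By
Theorem~\ref{dual} we may apply both statements to~$M^*$ as well.
Lemma~\ref{hinge} now says that $X$ fails to be good if and only if $M_v$ and
$M_w$ are both circuits or both cocircuits.
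\end{proof}

Fix $r\in E$, and let $\cV$ be the set of all good splits $X$ with $r\notin X$
and $|X|\ge2$. Its largest member is $E-r$. Any two members are disjoint or
comparable, since they do not cross and both avoid~$r$. By
Proposition~\ref{finite}, the members containing a given element $x\ne r$ form a
finite non-empty chain.

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(i)}]
Every $X\in\cV$ other than $E-r$ has a smallest proper superset in~$\cV$, its
\emph{parent}, and passing repeatedly to parents leads from $X$ to $E-r$ in
finitely many steps. Joining each such $X$ to its parent thus defines a tree $T$
on $\cV$ with root $E-r$, in which the descendants of $X$ are its proper subsets
in~$\cV$. Place each $x\ne r$ in $R_X$ for the smallest $X\in\cV$
containing~$x$, and place $r$ in~$R_{E-r}$.

If $e$ joins $X$ to its parent, then $S(e,X)=X$ and $|X|,|X\co|\ge2$. So $(T,R)$
is a tree-decomposition of uniform adhesion~2 whose splits are all good. By
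Lemma~\ref{irredundant} it remains to show that it is admissible.

Consider a node $X$, possibly the root. The classes of $\cP_X$ are $X\co$, the
children of~$X$, and the singletons of the remaining elements of~$X$. All of
them are good splits. Those inside $X$ are proper subsets of~$X$, so
$|\cP_X|\ge3$.

Let $(\cZ,\cP_X\sm\cZ)$ be a 2-separation of the torso $M_X$, with
$X\co\notin\cZ$ say. By Lemma~\ref{local}\,(iii), $Z=\bigcup\cZ$ is a split
of~$M$. It has at least two elements, is a proper subset of~$X$, and lies in no
child of~$X$. Hence $Z\notin\cV$, and so some split $Y$ crosses~$Z$. Each class
lies in $Z$ or in~$Z\co$, and therefore contains neither $Y$ nor~$Y\co$. As it
does not cross~$Y$, it lies in $Y$ or in~$Y\co$. Thus $Y$ is a union of classes.
By Lemma~\ref{local}\,(iii) these classes form a split of~$M_X$, and this split
crosses~$\cZ$. So $M_X$ is primitive.
\end{proof}

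\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(ii)}]
Let $(T',R')$ be irredundant and admissible. It suffices to compare it with the
decomposition $(T,R)$ just constructed. Root $T'$ at the node whose part
contains~$r$. For $v\in T'$ let $X_v$ be the set of elements other than $r$ in
the parts of $v$ and its descendants. For the root this is $E-r$. For any other
node it is $S(e,v)$, where $e$ joins $v$ to its parent. So $X_v\in\cV$ for
all~$v$, by Lemma~\ref{irredundant}.

The classes of $\cP_v$ are $X_v\co$, the sets $X_w$ for the children $w$ of~$v$,
and the singletons from $R'_v-r$. As there are at least three classes,
$X_w\subsetneq X_v$ for each child~$w$, and hence for each descendant. If
neither of two distinct nodes $v,w$ is a descendant of the other, then $X_v$ and
$X_w$ are disjoint. Thus $v\mapsto X_v$ is injective, and $w$ is a descendant of
$v$ if and only if $X_w\subsetneq X_v$.

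To see that this map is onto, let $Z\in\cV$ and $z\in Z$. The nodes $v$ with
$Z\subseteq X_v$ include the root, and they all lie on the path from the root to
the node whose part contains~$z$. Let $v$ be the last of them. For each child
$w$ of $v$ we have $Z\not\subseteq X_w$, so $X_w$ is disjoint from $Z$ or
properly contained in it. Hence $Z=\bigcup\cZ$ for some $\cZ\subseteq\cP_v$ with
$|\cZ|\ge2$. By Lemma~\ref{local}\,(iii), $\cZ$ is a split of~$M_v$, and it is
good, since a split crossing it would yield a split of $M$ crossing~$Z$. As
$M_v$ is primitive, $X_v\co$ must be the only class outside~$\cZ$. So $Z=X_v$.

The map $v\mapsto X_v$ is therefore an isomorphism of rooted trees from $T'$
to~$T$. An element $x\ne r$ lies in $R'_v$ if and only if $X_v$ is the smallest
member of $\cV$ containing~$x$, and $r$ lies in the part of the root in both
trees. Hence $R'_v=R_{X_v}$ for all~$v$.
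\end{proof}

\end{document}
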